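\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathbf n}
\newcommand{\As}{\mathsf A}
\newcommand{\Ds}{\mathsf D}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\coev}{\operatorname{coev}}

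\begin{document}
\title{Explicit equivariant quantization on all coadjoint orbits of $GL(n)$, for every $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give generators and relations for a two-parameter $\mathcal U_q(gl(n))$-equivariant quantization on the closure of a coadjoint orbit of $GL(n)$ with arbitrary Jordan form. The resulting family is free over $\Z[q^{\pm1},t,\mu_1,\dots,\mu_k]$, where the $\mu_j$ are the eigenvalues. Thus it remains flat when eigenvalues collide, when $q$ is a root of unity, and in positive characteristic.
\end{abstract}

\section{Introduction}

Let $G=GL(n)$ and $\g=gl(n)$, and identify $\g^*$ with the space of $n\times n$ matrices. Polynomial functions on $\g^*$ have a two-parameter $\mathcal U_q(\g)$-equivariant quantization. It is the extended reflection equation (ERE) algebra $\LL_{t,q}$, generated by the entries of a matrix $L$. This paper is about the quotients of $\LL_{t,q}$ that quantize closures of coadjoint orbits.

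Donin and Mudrov found such quotients for semisimple orbits, \cite[Theorem 5.1]{DM}. Let $\mu_1,\dots,\mu_k$ be pairwise distinct eigenvalues of multiplicities $n_1,\dots,n_k$. They proved that the equation
\begin{equation}\label{minpol}
(L-\mu_1)\cdots(L-\mu_k)=0,
\end{equation}
together with $k-1$ conditions on the quantum traces of powers of $L$, defines a flat algebra over $\C[[t,h]]$, where $q=e^h$.

We strengthen this in three respects. First, the orbit may have any Jordan form. Second, the parameters need not be formal, and no value of $t$ or of $q\ne0$ is excluded. Third, the ground field is arbitrary. All three are contained in Theorem \ref{main}, which says that an explicitly presented algebra $\A_\n$, $\n=(n_1,\dots,n_k)$, is a free module over $\Z[q^{\pm1},t,\mu_1,\dots,\mu_k]$, and that its classical fibers are the coordinate rings of the orbit closures.

The minimal polynomial and the traces do not separate non-semisimple orbits, so we use elementary divisors. The closure of the orbit of a matrix $Y$ consists of those $X$ for which every $m\times m$ minor of $z-X$ is divisible by the greatest common divisor of the $m\times m$ minors of $z-Y$, for all $m$. We replace the minors by the entries of a matrix $\Ds_m(z)$ over $\LL_{t,q}[z]$, and the divisors by
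\begin{equation}\label{dm}
d_m(z)=\prod_{j=1}^k\ \prod_{a=0}^{n_j+m-n-1}\bigl(z-q^{-2a}\mu_j+t\hat a\bigr),
\qquad \hat a=\frac{1-q^{-2a}}{1-q^{-2}}.
\end{equation}
The algebra $\A_\n$ is defined by the condition that $d_m(z)$ divides $\Ds_m(z)$ for $m=1,\dots,n$.

Finite dimensional representations show that $\A_\n$ is not too small. The difficulty is to show that it is not too large at the most degenerate point $t=\mu=0$, for every $q$. Deformation from $q=1$ gives this only for generic $q$. However, every maximal ideal of $\Z[q^{\pm1}]$ has a finite residue field, so it is enough to treat roots of unity. There we quantize the quiver construction of Kraft and Procesi. The quantum Frobenius map reduces its exactness to a classical dimension count. Good filtrations then allow us to follow the generators of the ideal along the quiver.

As an example, take $n=4$ and $k=2$. At $t=\mu=0$ the relations of \cite{DM} are $L^2=0$ and $\mathrm{Tr}_q(L)=0$, both for $\n=(3,1)$ and for $\n=(2,2)$. The corresponding orbits have dimensions $6$ and $8$, so these relations cannot be right for both. Our relations for $\n=(3,1)$ include
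\[
(L_1-\mu_1)(SL_1S+qtS-\mu_1)(1-q^{-1}S)=0,
\]
where $S$ is the Hecke symmetry. This quantizes the condition $\operatorname{rank}(X-\mu_1)\le1$.

The closest earlier result is Oshima's, \cite{Osh}. For $q=1$ over $\C$, he quantized all conjugacy classes by Capelli-type analogs of elementary divisors, and our relations are modeled on his. The classical equations of nilpotent orbit closures were proposed by Tanisaki, \cite{Tan}, and proved to generate the ideal in characteristic zero by Weyman, \cite{Wey}. In positive characteristic, equations for the variety of matrices with $X^e=0$ were established in \cite{MWY}. Ambrosio, Topley and Westaway classified the Hamiltonian quantizations of nilpotent orbit closures in positive characteristic, again at $q=1$, \cite{ATW}.

For $q\neq1$, Mudrov extended the semisimple case to other classical groups, \cite{Mu}. Among non-semisimple orbits, the known cases include those with $X^2=0$, \cite{DM0}, and the full nilpotent cone, \cite{Dom}. Donkin proved an analog of Kostant's theorem for any $q$ and any field, \cite{Do22}, using the Frobenius map for flatness over the invariants. We know of no earlier treatment of general orbits with $q\ne1$.

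Our proof borrows the quiver from Kraft and Procesi, \cite{KP}, and its combination with good filtrations from Donkin, \cite{Do90}. The idea of generating the ideal by small representations is Weyman's, and Lemma \ref{GP} adapts a recursion of Garsia and Procesi, \cite{GP}. Quantized quiver varieties have been studied through the Frobenius map in \cite{GJS}.

Section \ref{sRel} introduces the relations and a supply of representations. Section \ref{sMod} collects facts about equivariant modules at roots of unity. Section \ref{sKP} carries out the quantum Kraft--Procesi reduction, and Section \ref{sIdeal} finds the generators of the resulting ideal. The main theorem is proved in Section \ref{sQO}.

\section{Quantum elementary divisors}\label{sRel}

\subsection{The extended reflection equation algebra}

Put $R=\Z[q^{\pm1}]$ and let $V$ be the free $R$-module with basis $e_1,\dots,e_n$. The standard Hecke symmetry $S$ sends $e_i\ot e_j$ to $qe_i\ot e_i$ if $i=j$, to $e_j\ot e_i$ if $i<j$, and to $e_j\ot e_i+(q-q^{-1})e_i\ot e_j$ if $i>j$. We number the factors of $V^{\ot m}$ from right to left, and $S_i$ acts in the factors $i$ and $i+1$.

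The algebra $\LL_{t,q}$ is generated over $R[t]$ by the entries of an $n\times n$ matrix $L$, subject to
\begin{equation}\label{ere}
SL_1SL_1-L_1SL_1S=qt\,(L_1S-SL_1).
\end{equation}
Our $L_1$ is the $L_2$ of \cite{DM}. The algebra carries the adjoint coaction of the quantum coordinate ring of $GL(n)$, and hence an action of $\mathcal U_q(\g)$. Define
\begin{equation}\label{JM}
X_1=L_1,\qquad X_{i+1}=S_iX_iS_i+qt\,S_i .
\end{equation}
Relation (\ref{ere}) says that $X_1X_2=X_2X_1$. As for Jucys--Murphy elements, it follows that all the $X_i$ commute, and that $S_i$ commutes with every polynomial in them that is symmetric in $X_i$ and $X_{i+1}$.

\subsection{The relations}

Let $\As_m=\sum_{w\in\mathfrak S_m}(-q)^{-l(w)}S_w$. Then $S_i\As_m=-q^{-1}\As_m$, and the image of $\As_m$ is the quantum exterior power $\La^m=\La^mV$. Put
\[
\Ds_m(z)=(z-X_1)\cdots(z-X_m)\,\As_m .
\]
At $q=1$, $t=0$, its nonzero entries are, up to sign, the $m\times m$ minors of $z-L$.

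Fix positive integers $n_1\ge\dots\ge n_k$ with sum $n$, and put $\Bbbk=R[t,\mu_1,\dots,\mu_k]$. Divide each entry of $\Ds_m(z)$ by the monic polynomial (\ref{dm}). We define $\A_\n$ as the quotient of $\LL_{t,q}[\mu]$ by the two-sided ideal generated by the coefficients of all the remainders, for $1\le m\le n$. These coefficients span a subcomodule, so $\A_\n$ is an equivariant algebra. It is graded by $\deg L_{ij}=\deg t=\deg\mu_j=1$.

Let $\la$ be the partition whose columns have lengths $n_j$, and let $\overline O_\la$ be the closure of the nilpotent orbit with Jordan blocks $\la_i$. Put
\[
p(s)=\la_1+\dots+\la_s-s .
\]
Then $\deg d_m=\sum_j\max(0,n_j+m-n)=m-p(n-m)$. So at $t=\mu=0$ the relations are the entries of
\begin{equation}\label{homrel}
\mathsf e_p(X_1,\dots,X_m)\,\As_m,\qquad p(n-m)<p\le m\le n,
\end{equation}
where $\mathsf e_p$ is the elementary symmetric polynomial. Only $m$ with $n-m<n_1$ occur here, since $p(s)=n-s$ for $s\ge n_1$.

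\subsection{Finite dimensional representations}

Let $R_1$ be the localization of $\Q[q]$ at $q=1$. For integers $\nu_1>\dots>\nu_k\ge0$, let $\nu$ be the diagram with $n_j$ rows of length $\nu_j$. Put $c_j=\nu_j-n_1-\dots-n_{j-1}$ and $y(c)=(q^{2c}-1)/(1-q^{-2})$.

\begin{propn}\label{reps}
There is an $\A_\n$-module $V_\nu$, free of finite rank over $R_1$, on which $t=1$ and $\mu_j=y(c_j)$. At $q=1$ it is the simple $\g$-module of highest weight $\nu$, with $L_{ij}$ acting as the matrix unit $E_{ji}$.
\end{propn}

\begin{proof}
Put $t=1$. If $M$ is an $\LL_{t,q}$-module, then so is $V\ot M$, with $L$ acting as $X_2$. Starting from the module on which $L=0$, we obtain a module $V^{\ot N}$, where $N$ is the number of boxes of $\nu$. On $V^{\ot m}\ot V^{\ot N}$ the matrix $X_i$ acts as $(J_{N+i}-1)/(1-q^{-2})$, where $J_1=1$ and $J_{i+1}=S_iJ_iS_i$. The entries of $L$ commute with the Hecke algebra of $\mathfrak S_N$, so a Young idempotent cuts out a submodule $V_\nu$. At $q=1$ the matrix $L$ is the sum of the transpositions $(i,N+1)$. This gives the last assertion.

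Over $\Q(q)$, the summands of $\La^m\ot V_\nu$ correspond to adding to $\nu$ a vertical strip of $m$ boxes. On such a summand $\prod_i(z-X_i)$ acts as $\prod(z-y(c))$, where $c$ runs over the contents of the added boxes. Suppose $m_j$ boxes are added to the rows of length $\nu_j$. Their contents are $c_j-a$ with $0\le a<m_j$, and $y(c_j-a)=q^{-2a}y(c_j)-\hat a$. Since $m_i\le n_i$ for all $i$, we have $m_j\ge n_j+m-n$. Hence the product is divisible by $d_m(z)$.
\end{proof}

\section{Equivariant modules at a root of unity}\label{sMod}

In Sections \ref{sMod}--\ref{sIdeal} we work over an algebraically closed field $K$ in which $q^2$ has finite order $\ell\ge1$. We put $t=\mu=0$ and write $\LL$ for the specialized algebra $\LL_{0,q}$. Let $I_\n\subset\LL$ be the \emph{left} ideal generated by the entries of (\ref{homrel}). Our aim is to find the Hilbert series of $\LL/I_\n$.

\subsection{Quantum matrices and the Frobenius map}

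Twisting by a bicharacter of the weight lattice, \cite{AST}, replaces $S$ with the Hecke symmetry given by
\[
qS(e_i\ot e_j)=
\begin{cases}
e_j\ot e_i,& i<j,\\
q^2e_i\ot e_i,& i=j,\\
q^2e_j\ot e_i+(q^2-1)e_i\ot e_j,& i>j.
\end{cases}
\]
The twist is a monoidal equivalence of comodule categories that preserves dimensions. Each component of $\LL/I_\n$ is the cokernel of a morphism built from $S$ and the duality morphisms. So the twist does not change the Hilbert series, and we use the new $S$ until the end of Section \ref{sIdeal}.

Let $\OO_{n,r}$ be the algebra generated by the entries of an $n\times r$ matrix $T$ with $S(T\ot T)=(T\ot T)S$, and let $\OO_n=\OO_{n,n}$. These are the quantum matrices of Dipper and Donkin, \cite{DD}. A \emph{$G_n$-module} is a right comodule over the Hopf algebra $\OO_n[\det^{-1}]$, whose antipode we denote by $\gamma$. The coaction on $V$ is $e_j\mapsto\sum_ie_i\ot T_{ij}$. The category of $G_n$-modules has a braiding $c$ with $c_{V,V}=qS$. It is given by a bilinear form,
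\[
c(v\ot u)=\langle v_{(1)},u_{(1)}\rangle\,u_{(0)}\ot v_{(0)}.
\]
We need two facts about the Frobenius map.

\begin{itemize}
\item[(F1)] The elements $T_{ij}^\ell$ generate a central polynomial subalgebra, over which $\OO_{n,r}$ is free of finite rank. Comultiplication takes $T_{ij}^\ell$ to $\sum_cT_{ic}^\ell\ot T_{cj}^\ell$. See \cite[1.3]{DD}.
\item[(F2)] If $f$ lies in the Hopf subalgebra generated by the $T^\ell_{ij}$, then $\langle f,g\rangle=\langle g,f\rangle=\varepsilon(f)\varepsilon(g)$ for all $g$.
\end{itemize}

To check (F2), note that the matrices $(\langle T_{ij},T_{ab}\rangle)_{a,b}$ define a representation of $\OO_n$. For $i=j$ the matrix is diagonal with entries $1$ and $q^2$. For $i\ne j$ it is zero or $q^2-1$ times an off-diagonal matrix unit. Hence $\langle T_{ij}^\ell,T_{ab}\rangle=\delta_{ij}\delta_{ab}$, and likewise with the arguments interchanged. Multiplicativity of the form and (F1) give the rest.

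\subsection{Good filtrations}

All modules are graded and bounded below, with finite dimensional components. A module is \emph{good} if each component has a filtration by dual Weyl modules $\nabla(\nu)$. We use the same word for products of the groups $G_n$ and for bicomodules. For $G_n$-modules $P$ and $Q$, let $P\boxtimes Q^*$ be the bicomodule with right coaction coming from $P$ and left coaction coming from $Q$. The following results are in \cite{Do96,Do98}.

\begin{itemize}
\item[(G1)] Tensor products of good modules are good. If $M$ is good and $\Delta(\nu)$ is a Weyl module, then $\Ext^{>0}(\Delta(\nu),M)=0$. The cokernel of an injection between good modules is good.
\item[(G2)] The bicomodule $\OO_{n,r}$ has a filtration with sections $\nabla(\nu)\boxtimes\Delta(\nu)^*$, one for each partition $\nu$ with at most $\min(n,r)$ rows.
\end{itemize}

By (G1), a finite resolution by good modules has a good cokernel and stays exact on taking invariants. The invariants of a good $G\times G'$-module under $G'$ form a good $G$-module, whose character depends only on the character of the original module.

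A \emph{good epimorphism} is a surjection of good modules with good kernel. A morphism $f$ of good modules is a good epimorphism if $\Hom(\Delta(\nu),f)$ is onto for every $\nu$. Indeed, $f$ then induces split surjections on the sections $\nabla(\nu)^{\oplus a}$ of the canonical filtrations. It suffices that $\Hom(T(\nu),f)$ be onto for the indecomposable tilting modules $T(\nu)$, since $T(\nu)/\Delta(\nu)$ has a Weyl filtration. For polynomial $\nu$, the module $T(\nu)$ is a summand of some $\La^\alpha=\La^{\alpha_1}\ot\La^{\alpha_2}\ot\cdots$.

Morphisms between the modules $\La^\alpha$ are described by the $q$-Schur category. This is a braided category whose objects are compositions. It is generated by merges $(a,b)\to(a+b)$ and splits $(a+b)\to(a,b)$, which act as multiplication and comultiplication of exterior powers. We use the following results from \cite[Introduction and Theorem 4]{Br}.

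\begin{itemize}
\item[(G3)] Morphisms in the $q$-Schur category are spanned by double coset diagrams. Such a diagram splits the inputs, permutes the pieces by a reduced positive braid, and merges them into the outputs. The functor $\alpha\mapsto\La^\alpha$ to $G_n$-modules is full. Its kernel is spanned by the morphisms that factor through a composition with a part greater than $n$.
\end{itemize}

For a polynomial $G_n$-module $P$, let $\cf\colon P\boxtimes P^*\to\OO_n$ be the matrix coefficient map. It takes tensor products to products, and it satisfies
\begin{equation}\label{dinat}
\cf(fv\ot\xi)=\cf(v\ot f^*\xi)
\end{equation}
for every morphism $f$. We identify $E_p=\La^p\boxtimes(\La^p)^*$ with its image, the span of the $p\times p$ quantum minors.

\subsection{Comparison with the reflection equation algebra}

For a bicomodule $B$ and a $G_n$-module $M$, let $B\odot M$ be the space $B\ot M$ with the coaction
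\[
b\ot u\mapsto b_{(0)}\ot u_{(0)}\ot b_{(1)}u_{(1)}\gamma(b_{(-1)}).
\]
Thus $(P\boxtimes Q^*)\odot M=P\ot M\ot Q^*$, and $B\odot M$ is good whenever $B$ and $M$ are. Taking $M=K$ makes every bicomodule a $G_n$-module under conjugation. By an \emph{$\OO_n$-module} we mean a $G_n$-module $M$ with a left action of $\OO_n$ such that $\OO_n\odot M\to M$ is a morphism.

The next lemma is a form of Majid's transmutation, \cite{Maj}.

\begin{lemma}\label{transm}
There is a graded isomorphism of $G_n$-modules $\LL\simeq\OO_n$ with the following properties.
\begin{itemize}
\item[(a)] The two algebras have the same $G_n$-stable left ideals.
\item[(b)] The two products $uv$ agree when $v$ is invariant.
\item[(c)] The entries of $X_1\cdots X_p$ restricted to $\La^p$ form a basis of $E_p$.
\end{itemize}
\end{lemma}

\begin{proof}
The formula
\[
X=(1_V\ot\rho\,c^{-1}_{V\ot M,V^*})(\coev\ot1_{V\ot M})
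\]
is a bijection between morphisms $\rho\colon V\ot M\ot V^*\to M$ and endomorphisms $X$ of $V\ot M$. Apply the same formula, with $V^{\ot p}$ in place of $V$, to the $p$-fold iterate of $\rho$. By naturality of the braiding, the result is
\[
(c_{p-1}\cdots c_1X_1)^p=q^{p(p-1)}X_1\cdots X_p ,
\]
where $c_i=qS_i$. For $p=2$ this shows that $\rho$ satisfies the relations of $\OO_n$ if and only if $X_1X_2$ commutes with $S$. The latter is the reflection equation.

So $\OO_n$-modules are the same as equivariant $\LL$-modules, and (a) will follow. Both $\OO_n$ and $\LL$ represent the functor $M\mapsto M^{G_n}$, which gives an isomorphism with $1\mapsto1$. Right multiplication by an invariant $v$ is, in either algebra, the module endomorphism taking $1$ to $v$. This proves (b). Finally, by the displayed identity, the entries of $X_1\cdots X_p$ on $\La^p$ are given, up to a nonzero scalar, by $\cf\circ c^{-1}\colon(\La^p)^*\ot\La^p\to E_p$. This map is an isomorphism.
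\end{proof}

From now on we identify $\LL$ and $\OO_n$ as $G_n$-modules.

\section{Quantum Kraft--Procesi reduction}\label{sKP}

\subsection{One step of the reduction}

Let $r<n$, and let $W\subset V$ be spanned by $e_1,\dots,e_r$. Consider the ordinary tensor product of algebras
\[
\B=\OO_{n,r}\ot\OO_{r,n},
\]
with generators $a_{ic}$ and $b_{cj}$. It is a bicomodule for $G_n$, through the indices $i,j$, and for $G_r$, through the index $c$. There are algebra maps
\[
\pi\colon\OO_n\to\B,\quad T_{ij}\mapsto\sum_ca_{ic}b_{cj},
\qquad
\pi'\colon\OO_r\to\B,\quad T_{cd}\mapsto\sum_jb_{cj}a_{jd}.
\]
The image of $\pi$ is invariant under conjugation by $G_r$, and that of $\pi'$ under conjugation by $G_n$.

For an $\OO_r$-module $M$ put
\[
\Psi(M)=\B\ot_{\OO_r}M,\qquad \Phi(M)=\Psi(M)^{G_r}.
\]
Here $G_r$ acts as on $\B\odot M$, and $G_n$ acts by conjugation on $\B$. We give the generators of $\B$ degree $1/2$.

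Left multiplication through $\pi$ makes $\Phi(M)$ an $\OO_n$-module. On the whole of $\Psi(M)$ it does not commute with $G_r$, so we correct it by the braiding. For $f\in\OO_n$, let $\sum f_1\ot f_2\ot f_3\in\OO_{n,r}\ot\OO_r\ot\OO_{r,n}$ be its iterated comultiplication. For $u\in\Psi(M)$, with $G_r$-coaction $u_{(0)}\ot u_{(1)}$, put
\begin{equation}\label{star}
f*u=\sum\langle\gamma(f_2),u_{(1)}\rangle\,(f_1\ot f_3)\,u_{(0)} .
\end{equation}

\begin{lemma}\label{action}
Formula (\ref{star}) makes $\Psi(M)$ an $\OO_n$-module. This action commutes with $G_r$ and agrees on $\Phi(M)$ with multiplication through $\pi$. The element $T_{ij}^\ell$ acts as multiplication by $\sum_ca_{ic}^\ell b_{cj}^\ell$.
\end{lemma}

\begin{proof}
Let $N=\Psi(M)$. The operator $T_{ij}*$ is the composite of two $G_r$-morphisms. The first is
\[
\eta=(1_W\ot c_{W^*,N})(\coev\ot1_N)\colon N\to W\ot N\ot W^*,
\]
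and the second is $e_c\ot u\ot e^d\mapsto a_{ic}b_{dj}u$. The morphism $\eta$ is natural in $N$, so it commutes with all the operators $T_{ij}*$. Its $p$-fold iterate is the analogous morphism for $W^{\ot p}$. Therefore a product of operators $T_{ij}*$ is given by (\ref{star}) for the product of the $T_{ij}$, and (\ref{star}) is an action.

It is compatible with $G_n$ because $\eta$ commutes with $G_n$. The assertion about $\Phi(M)$ is immediate from (\ref{star}), and the last assertion follows from (F1) and (F2).
\end{proof}

Call an $\OO_r$-module $M$ \emph{acyclic} if $\Tor^{\OO_r}_{>0}(\B,M)=0$. These groups are computed by the reduced bar complex, with terms
\begin{equation}\label{bar}
\B\odot\OO_r^+\odot\dots\odot\OO_r^+\odot M,
\end{equation}
where $\OO_r^+$ is the part of positive degree. It is a complex of $G_n\times G_r$-modules and is finite in each degree. Its terms are good if $M$ is good. Hence, for $M$ good and acyclic, the modules $\Psi(M)$ and $\Phi(M)$ are good. Moreover, $\Phi$ is exact on short exact sequences of good acyclic modules.

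\subsection{Exactness of the reduction}

Put $r_i=n_{i+1}+\dots+n_k$, so that $r_0=n$ and $r_k=0$. Let $\B_i$ be the algebra $\B$ for the pair $(r_{i-1},r_i)$. Define
\[
N_k=K,\qquad N_{i-1}=\B_i\ot_{\OO_{r_i}}N_i .
\]
By Lemma \ref{action}, $N_i$ is an $\OO_{r_i}$-module with a commuting action of $\Gamma_i=\prod_{j>i}G_{r_j}$.

The classical counterpart of $N_i$ is the scheme $Z_i$ of matrices $A_j,B_j$, $j>i$, of sizes $r_{j-1}\times r_j$ and $r_j\times r_{j-1}$, subject to
\[
B_jA_j=A_{j+1}B_{j+1},\qquad i<j<k .
\]
The next lemma is due to Kraft and Procesi, \cite{KP}; see also \cite{Do90}. We include a proof that is valid in any characteristic.

\begin{lemma}\label{ci}
The scheme $Z_i$ is a reduced irreducible complete intersection, of codimension $\sum_{j>i}r_j^2$. The points at which all $A_j$ are injective are dense in it.
\end{lemma}

\begin{proof}
We may take $i=0$. Let $E$ be the space of tuples $A=(A_j)$, and let $\Gamma=\prod_{j>0}GL(r_j)$. Then $Z_0$ is the zero fiber of the moment map of $\Gamma$ on $T^*E$. Stabilizers are open in affine spaces, hence smooth, so the fiber of $Z_0$ over $A$ has dimension $\dim E-\dim\Gamma A$.

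The group $GL(n)\times\Gamma$ has finitely many orbits on $E$. Within one of them, the $\Gamma$-orbits are parameterized by the flags formed by the images of the spaces $K^{r_j}$ in $K^n$. Let $u_j\le r_j$ be the dimensions of these images. The part of $Z_0$ over this orbit then has dimension
\[
\dim E+\tfrac12\Bigl(n^2-\sum_j(u_{j-1}-u_j)^2\Bigr).
\]
Since $n_1\ge\dots\ge n_k$, the sequence $(u_{j-1}-u_j)$ majorizes $(n_j)$. So the dimension is largest exactly when $u_j=r_j$ for all $j$, and it then equals $2\dim E-\dim\Gamma$.

Thus $Z_0$ is a complete intersection, and its only component is the closure of the part where all $A_j$ are injective. There $\Gamma$ acts freely and the moment map is smooth. Hence $Z_0$ is reduced.
\end{proof}

\begin{propn}\label{exact}
For $1\le i\le k$ we have $\Tor_{>0}^{\OO_{r_i}}(\B_i,N_i)=0$.
\end{propn}

\begin{proof}
Let $P_i$ be the polynomial ring generated by the $\ell$-th powers of the generators of $\B_{i+1},\dots,\B_k$. We view it as the coordinate ring of the ambient space of $Z_i$.

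We first show, by descending induction, that $P_i$ acts on $N_i$ by multiplication and commutes with $\OO_{r_i}$. If this holds for $i+1$, then $P_i$ acts on $N_i$. For $z\in P_i$, the $G_{r_{i+1}}$-coaction on $zu$ has the form $\sum z'u_{(0)}\ot z''u_{(1)}$. Here $z'\in P_i$, the elements $z''$ lie in the central Hopf subalgebra of (F2), and $\sum z'\varepsilon(z'')=z$. By (F2) and (\ref{star}), $z$ commutes with $\OO_{r_i}$.

We now prove the proposition by descending induction, together with the following claim: $N_i$ is a finitely generated Cohen--Macaulay $P_i$-module of dimension $\dim Z_i$, supported on $Z_i$. The claim is trivial for $i=k$. Assume it for $i$.

The algebra $\OO_{r_i}$ is quadratic and has a basis of ordered monomials in $r_i^2$ generators. So its Koszul resolution by free bimodules has length $r_i^2$. The groups $\Tor(\B_i,N_i)$ are therefore computed by a complex of $P_{i-1}$-modules of length $r_i^2$, whose terms are finite sums of copies of $\B_i\ot N_i$. By (F1) these terms are Cohen--Macaulay of dimension $e=\dim Z_i+2r_{i-1}r_i$.

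A central element of $\OO_{r_i}$ acts on $\Tor$ in the same way through either argument. The matrix $(T_{cd}^\ell)$ acts as $B_iA_i$ through $\B_i$, by (F1). It acts as $A_{i+1}B_{i+1}$ through $N_i$, by Lemma \ref{action}. So the homology is supported on $Z_{i-1}$, which has dimension $e-r_i^2$ by Lemma \ref{ci}.

Suppose the higher homology is nonzero, and localize at a minimal prime of its support. The terms of the complex then have depth at least $r_i^2$, while the higher homology has finite length. This contradicts the acyclicity lemma of Peskine and Szpiro, \cite[Lemme 1.8]{PS}. Hence the complex is a resolution of $N_{i-1}$. The depth of $N_{i-1}$ is then at least $e-r_i^2$, which proves the claim for $i-1$.
\end{proof}

Put $C_\n=N_0^{\Gamma_0}$ and $\n^-=(n_2,\dots,n_k)$, so that $C_{\n^-}=N_1^{\Gamma_1}$.

\begin{corollary}\label{char}
The module $C_{\n^-}$ is good and acyclic, and $C_\n=\Phi(C_{\n^-})$. The module $C_\n$ is good, and its graded character does not depend on $K$ and $q$.
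\end{corollary}

\begin{proof}
By Proposition \ref{exact}, the complex (\ref{bar}) for $N_i$ is a resolution of $N_{i-1}$. By descending induction, $N_i$ is a good $G_{r_i}\times\Gamma_i$-module, and its character is an Euler characteristic independent of $K$ and $q$. The resolution of $N_0$ stays exact on taking $\Gamma_1$-invariants, and these invariants form the bar complex of $C_{\n^-}$. The assertions follow.
\end{proof}

\section{The ideal of a nilpotent orbit}\label{sIdeal}

Let $J_\n$ be the kernel of the map $\OO_n\to C_\n$, $f\mapsto f*1$. We show that this map is onto and that $J_\n=I_\n$.

\subsection{Small modules}

Call an $\OO_n$-module \emph{small} if it admits a good epimorphism of $\OO_n$-modules from a direct sum of shifted free modules $\OO_n\odot E_m$. In particular, a small module is good and is generated by images of morphisms from the $E_m$.

The image of a small module under a good epimorphism is small. An extension of small modules is also small. Indeed, $E_m$ is tilting, so by (G1) morphisms from $E_m$ lift along good epimorphisms.

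\begin{lemma}\label{key}
For $0\le m\le r$, the $\OO_n$-module $\Phi(\OO_r\odot E_m(W))$ is small. The map $\pi\colon\OO_n\to\Phi(\OO_r)$ is onto, and its kernel is small.
\end{lemma}

\begin{proof}
The module in question is $N=(\B\odot E_m(W))^{G_r}$. It is a good $G_n$-bicomodule, by (G1) and (G2). We construct good epimorphisms of bicomodules; by (G1) they remain good for the conjugation action.

Regard $\OO_{n,r}$ and $\OO_{r,n}$ as the subalgebras of $\OO_n$ generated by the first $r$ columns and the first $r$ rows. By Frobenius reciprocity, every map of left comodules $(\La^\alpha V)^*\to\OO_n$ is $\cf(w\ot\cdot\,)$ for a unique $w\in\La^\alpha V$. It takes values in $\OO_{n,r}$ exactly when $w\in\La^\alpha W$. The same holds for rows. Therefore
\begin{equation}\label{homs}
\begin{split}
\Hom\bigl(\La^\beta V\boxtimes(\La^\alpha V)^*,N\bigr)
&=\bigl(\La^\alpha W\ot E_m(W)\ot(\La^\beta W)^*\bigr)^{G_r}\\
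&=\Hom_{G_r}(\La^\beta W\ot\La^mW,\ \La^\alpha W\ot\La^mW).
\end{split}
\end{equation}
Merges and splits for $W$ are restrictions of those for $V$. So, by (\ref{dinat}), this identification is natural in $\alpha$ and $\beta$ with respect to the $q$-Schur category.

For $0\le j\le m$, let $\delta_j$ be the following endomorphism of $(j,m)$: split $m$ into $(j,m-j)$, cross the two strands of thickness $j$, and merge the last two strands. Let $\theta_j\colon E_j\to N$ correspond to $\delta_j$ under (\ref{homs}). Define
\[
\theta\colon\bigoplus_j\OO_n\ot E_j\to N,\qquad f\ot v\mapsto\pi(f)\theta_j(v).
\]
For a composition $\kappa$, the composite of $\theta$ with $\cf_{\La^\kappa}\ot1_{E_j}$ corresponds to $1_\kappa\ot\delta_j$.

Consider a double coset diagram from $(\beta,m)$ to $(\alpha,m)$. Let $j$ be the total thickness of the strands going from $\beta$ to the last output. The strands going from the last input to $\alpha$ also have total thickness $j$. Sliding merges and splits through crossings, we write the diagram as
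\[
(g\ot1_m)(1_\kappa\ot\delta_j)(f\ot1_m),\qquad f\colon\beta\to(\kappa,j),\quad g\colon(\kappa,j)\to\alpha .
\]
By naturality, the corresponding morphism to $N$ factors through $\theta$. By (G3), such diagrams span (\ref{homs}). So every morphism $\La^\beta V\boxtimes(\La^\alpha V)^*\to N$ lifts along $\theta$. Hence $\theta$ is a good epimorphism, and $N$ is small.

For $m=0$ we have $\theta=\pi$, so $\pi$ is onto and $\ker\pi$ is good. The morphisms from $\La^\beta V\boxtimes(\La^\alpha V)^*$ to $\ker\pi$ form the kernel of the restriction map
\[
\Hom_{G_n}(\La^\beta V,\La^\alpha V)\to\Hom_{G_r}(\La^\beta W,\La^\alpha W).
\]
By (G3) and the braiding, this kernel is spanned by morphisms that factor through some $\La^\kappa V\ot\La^pV$ with $p>r$. Such morphisms lift along the multiplication map $\bigoplus_{p>r}\OO_n\ot E_p\to\ker\pi$. This map is therefore a good epimorphism.
\end{proof}

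\begin{propn}\label{small}
We have $C_\n=\OO_n/J_\n$, and $J_\n$ is small.
\end{propn}

\begin{proof}
We use induction on $k$, starting from $k=n=0$. Let $r=n-n_1$. The modules $\OO_r$ and $C_{\n^-}$ are acyclic, so $J_{\n^-}$ is acyclic. Choose a good epimorphism $F\to J_{\n^-}$, where $F$ is a sum of modules $\OO_r\odot E_m(W)$. Its kernel is good and acyclic, so $\Phi(F)\to\Phi(J_{\n^-})$ is a good epimorphism. By Lemma \ref{key}, $\Phi(J_{\n^-})$ is small.

By Corollary \ref{char}, the sequence
\[
0\to\Phi(J_{\n^-})\to\Phi(\OO_r)\to C_\n\to0
\]
is exact. By Lemma \ref{key} again, $\OO_n\to C_\n$ is onto, and $J_\n$ is an extension of $\Phi(J_{\n^-})$ by the small module $\ker\pi$.
\end{proof}

\begin{corollary}\label{classical}
For $q=1$ we have $C_\n=K[\overline O_\la]$. For all $K$ and $q$,
\[
\dim\Hom_{G_n}(\La^n,V^{\ot n}\ot C_\n)=\frac{n!}{n_1!\cdots n_k!}.
\]
\end{corollary}

\begin{proof}
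For $q=1$, the algebra $C_\n=K[Z_0]^{\Gamma_0}$ is a domain, by Lemma \ref{ci}. It is generated by the entries of $A_1B_1$, by Proposition \ref{small}. At the points where all $A_j$ are injective, $A_1B_1$ runs over the matrices that move some flag of dimensions $r_j$ one step down. These matrices form $\overline O_\la$.

By Corollary \ref{char}, the dimension may be computed for $K=\C$ and $q=1$. In that case $\C[\overline O_\la]\simeq\C[G/H]$ as a $G$-module, where $H=\prod_jGL(n_j)$, \cite{BK,KP}. So the dimension is that of $\Hom_H(\La^n,V^{\ot n})$, which is the multinomial coefficient.
\end{proof}

\subsection{Vanishing of minors}

Let $E_p^{(s)}$ be the largest $G_n$-submodule of $E_p$ all of whose weights $\omega$ satisfy $\sum_i\max(\omega_i,0)\le s$.

\begin{lemma}\label{minors}
If $0\le s\le n_1$ and $p>p(s)$, then $E_p^{(s)}\subset J_\n$.
\end{lemma}

\begin{proof}
By its character, the good module $E_p$ has sections $\nabla(\omega_i)$, each occurring once, where
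\[
\omega_i=(1^i,0,\dots,0,(-1)^i),\qquad 0\le i\le\min(p,n-p).
\]
The submodule $E_p^{(s)}$ is the part of this filtration with $i\le s$. For $i$ in the displayed range, define $\tau_i\colon E_i\to E_p$ as follows: insert the coevaluation of $\La^{p-i}$ between $\La^i$ and $(\La^i)^*$, and then apply the merge and the transpose of the split.

On a vector of weight $\omega_i$, the map $\tau_i$ gives a sum of $\binom{n-2i}{p-i}>0$ distinct minors with nonzero coefficients. So $\tau_i$ induces a nonzero endomorphism of the section $\nabla(\omega_i)$, and this is an isomorphism. Hence $E_p^{(s)}=\sum_{i\le s}\tau_i(E_i)$.

We use induction on $k$. Let $r=n-n_1$, and let $\la^-$ be the partition attached to $\n^-$. For $s\le n_1$ we have $p(s)=\la^-_1+\dots+\la^-_s$. If $p>r$, then $\pi(E_p)=0$ and there is nothing to prove. Otherwise $\la_1^-+\dots+\la_s^-<r$, so $s<n_2$. For $i\le s$ we have $p-i>\la_1^-+\dots+\la_i^--i$. Hence $E^{(i)}_{p-i}(W)\subset J_{\n^-}$ by induction.

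By (\ref{dinat}), the merge and the split in $\pi\tau_i$ can be moved from $V$ to $W$. The coevaluation of $\La^{p-i}V$ then produces the map $\pi'$. This gives
\[
\pi\tau_i(v\ot\xi)=\sum_h\bigl(\cf(w_h\ot\xi)\ot\cf(v\ot\zeta_h)\bigr)\,\pi'(\varphi_h).
\]
Here $\sum_hw_h\ot\varphi_h\ot\zeta_h\in\La^iW\ot E_{p-i}(W)\ot(\La^iW)^*$ is the invariant tensor given by the composite
\[
\La^iW\ot\La^{p-i}W\to\La^pW\to\La^iW\ot\La^{p-i}W .
\]
By invariance, the $\varphi_h$ can be taken in the image of a morphism from a tensor product of $\La^iW$ and its dual. By weights, they lie in $E^{(i)}_{p-i}(W)\subset J_{\n^-}$. So $\pi\tau_i(v\ot\xi)$ vanishes in $\Psi(C_{\n^-})$.
\end{proof}

At $t=0$ we have $S_iX_i=X_{i+1}S_i^{-1}$. So, for a polynomial $g$ in the $X_j$ with $j\ne i,i+1$,
\begin{equation}\label{move}
S_i\,g\,\As_m=-q^{-1}g\,\As_m,\qquad S_i\,X_ig\,\As_m=-q\,X_{i+1}g\,\As_m .
\end{equation}
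Applying the second formula repeatedly, we obtain
\begin{equation}\label{shuffle}
\mathsf e_p(X_1,\dots,X_m)\As_m=\Bigl(\sum_w(-q)^{-l(w)}S_w\Bigr)X_1\cdots X_p\,\As_m,
\end{equation}
where $w$ runs over the minimal representatives of $\mathfrak S_m/(\mathfrak S_p\times\mathfrak S_{m-p})$.

\begin{corollary}\label{incl}
We have $I_\n\subset J_\n$.
\end{corollary}

\begin{proof}
By (\ref{shuffle}) and Lemma \ref{transm}(c), the entries of (\ref{homrel}) lie in $E_p$. They span the image of a morphism from $(\La^m)^*\ot\La^m$. The positive part of any weight of this module has sum at most $n-m$. So the entries lie in $E_p^{(n-m)}$, and Lemmas \ref{minors} and \ref{transm}(a) apply.
\end{proof}

\subsection{Polynomial covariants}

Let $\iota\colon\La^n\to V^{\ot n}\ot\LL$ be the inclusion tensored with $1\in\LL$.

\begin{lemma}\label{cov}
The map $f\mapsto f(X_1,\dots,X_n)\iota$ is a bijection
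\[
K[x_1,\dots,x_n]\to\Hom_{G_n}(\La^n,V^{\ot n}\ot\LL).
\]
\end{lemma}

\begin{proof}
The module $\La^n$ is one-dimensional, so $\mathsf e_p(X)\iota=\iota\,\sigma_p$ for some invariant $\sigma_p\in E_p$. For $m=n$, the sum over $w$ in (\ref{shuffle}) acts on $\La^{n-p}\ot\La^p$ as the merge, which is a perfect pairing. So $\sigma_p$ is a nontrivial linear combination of the entries of $X_1\cdots X_p$ on $\La^p$. It is nonzero by Lemma \ref{transm}(c).

Since $\La^p$ is simple, the invariants in $E_p$ are the multiples of the sum of the principal minors. Setting the off-diagonal $T_{ij}$ to zero, and using Lemma \ref{transm}(b), we see that $\sigma_1,\dots,\sigma_n$ are algebraically independent. Thus the kernel of our map is an ideal containing no nonzero symmetric polynomial. The ring $K[x]$ is a domain integral over the symmetric polynomials, so the kernel is zero.

The module $\LL$ is good, so the dimension of each component of the target may be computed in characteristic zero with $q=1$. By (G2), a partition $\nu$ contributes the multiplicity of $\nabla(\nu+(1^n))$ in $V^{\ot n}\ot\nabla(\nu)$. This is the number of standard fillings of the skew diagram $(\nu+(1^n))/\nu$. It equals the number of monomials whose exponents are a permutation of $\nu$. So the dimensions agree in each degree.
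\end{proof}

For a left ideal $I\subset\LL$, let $Q(I)\subset K[x]$ be the ideal of those $f$ for which $f(X)\iota$ takes values in $V^{\ot n}\ot I$.

\begin{lemma}\label{GP}
The codimension of $Q(I_\n)$ is at most $n!/(n_1!\cdots n_k!)$.
\end{lemma}

\begin{proof}
For $U=\{i_1<\dots<i_m\}\subset\{1,\dots,n\}$, put
\[
F_U(z)=\prod_{a=1}^m\bigl(z-q^{2(i_a-a)}x_{i_a}\bigr),
\]
and write $\delta(m)=\sum_j\max(0,n_j+m-n)$. If $i\in U$ and $i+1\notin U$, then (\ref{move}) gives $S_iF_U(z)\iota=-q^{-1}F_{s_iU}(z)\iota$. By (\ref{homrel}), $F_U(z)$ is divisible by $z^{\delta(m)}$ modulo $Q(I_\n)$ when $U=\{1,\dots,m\}$. Hence the same holds for all $U$. Let $Y_\n$ be the quotient of $K[x]$ by these divisibility conditions. We bound $\dim Y_\n$ by induction on $n$.

Let $U\subset\{1,\dots,n-1\}$ have $m$ elements, put $s=n-m$, and write $F_U=\sum_if_iz^i$. Note that $\delta(m+1)-\delta(m)=\la_s$. The conditions for $U$ and $U\cup\{n\}$ say that, in $Y_\n$,
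\[
f_i=0\quad\text{for }i<\delta(m),\qquad f_{i-1}=c\,x_nf_i\quad\text{for }i<\delta(m+1),
\]
where $c$ is a unit and $f_i=0$ for negative $i$. Therefore
\[
f_i\in x_nY_\n\quad\text{for }i<\delta(m+1)-1,\qquad x_n^{\la_s}f_{\delta(m+1)-1}=0 .
\]
For $m=n-1$ the last equation reads $x_n^k=0$.

Consider the layer $x_n^{j-1}Y_\n/x_n^jY_\n$, where $1\le j\le k$. It is a cyclic $K[x_1,\dots,x_{n-1}]$-module. It is killed by $f_i$ for $i<\delta(m+1)-1$. It is also killed by $f_{\delta(m+1)-1}$ if $j>\la_s$, that is, if $n_j<s$. These are exactly the divisibility conditions for the sequence obtained from $\n$ by lowering $n_j$ by one. The bound now follows from the recursion for multinomial coefficients.
\end{proof}

\begin{thm}\label{nil}
We have $I_\n=J_\n$. Hence $\LL/I_\n$ has the same Hilbert series as $\C[\overline O_\la]$, and for $q=1$ it equals $K[\overline O_\la]$.
\end{thm}

\begin{proof}
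The ideal $J_\n$ is good. So, by Lemma \ref{cov} and Corollary \ref{classical}, $Q(J_\n)$ has codimension $n!/(n_1!\cdots n_k!)$. By Corollary \ref{incl} and Lemma \ref{GP}, it follows that $Q(I_\n)=Q(J_\n)$. By Lemma \ref{cov}, every morphism $\La^n\to V^{\ot n}\ot J_\n$ therefore takes values in $V^{\ot n}\ot I_\n$.

We have $E_m\simeq(\La^{n-m}\ot\La^m)^*\ot\La^n$. So a morphism $E_m\to J_\n$ is the same as a morphism
\[
\La^n\to\La^{n-m}\ot\La^m\ot J_\n\subset V^{\ot n}\ot J_\n .
\]
Consequently its image lies in $I_\n$. These images generate $J_\n$, by Proposition \ref{small}, and so $I_\n=J_\n$ by Lemma \ref{transm}(a). The remaining assertions follow from Corollaries \ref{char} and \ref{classical}.
\end{proof}

\section{Quantization of orbit closures}\label{sQO}

We return to the standard Hecke symmetry and to the ring $\Bbbk=\Z[q^{\pm1},t,\mu_1,\dots,\mu_k]$. Let $K$ be an algebraically closed field and $\mu\in K^k$. Denote by $O(\n,\mu)$ the orbit whose Jordan blocks with eigenvalue $a$ are the rows of the diagram with columns $\{n_j:\mu_j=a\}$. Every orbit is of this form. For pairwise distinct $\mu_j$, it is the semisimple orbit with multiplicities $n_j$.

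\begin{thm}\label{main}
Let $\A_\n$ be the quotient of the ERE algebra (\ref{ere}) by the conditions that, for $m=1,\dots,n$, every entry of $(z-X_1)\cdots(z-X_m)\As_m$ is divisible by
\[
\prod_{j=1}^k\ \prod_{a=0}^{n_j+m-n-1}\bigl(z-q^{-2a}\mu_j+t\hat a\bigr).
\]
\begin{itemize}
\item[(a)] The equivariant algebra $\A_\n$ is a free $\Bbbk$-module. It has a basis of homogeneous polynomials in the $L_{ij}$, with $\dim\C[\overline O_\la]_d$ elements in degree $d$.
\item[(b)] For every algebraically closed field $K$ and every $\mu\in K^k$, its specialization at $q=1$, $t=0$ is the coordinate ring of the reduced variety $\overline{O(\n,\mu)}$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Let $P$ be the quotient of $\LL_{0,q}$, over $R=\Z[q^{\pm1}]$, by the left ideal generated by the entries of (\ref{homrel}). Each component $P_d$ is a finitely generated $R$-module. The residue field at any maximal ideal of $R$ is finite, so $q$ is a root of unity there. By Theorem \ref{nil}, the fiber of $P_d$ at every maximal ideal has dimension $\dim\C[\overline O_\la]_d$. Since $R$ is a Jacobson domain, $P_d$ is projective of that rank. It is free by \cite{Sw}.

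Choose homogeneous polynomials $b$ in the $L_{ij}$, with coefficients in $R$, that give a basis of $P$. They span $\A_\n/(t,\mu)\A_\n$, which is a quotient of $P$. By the graded Nakayama lemma, they span $\A_\n$ over $\Bbbk$. By Theorem \ref{nil}, their classical limits $\bar b$ form a basis of $\C[\overline O_\la]$.

Suppose $\sum_bf_b\,b=0$ is a homogeneous relation of degree $d$ in $\A_\n$, with the $f_b\in\Bbbk$ not all zero. It holds on all the modules $V_\nu$ of Proposition \ref{reps}. These are free over $R_1$, so we may cancel the largest common power of $q-1$ and then put $q=1$. Since $t=1$ on $V_\nu$, we may also cancel the largest common power of $t$, lowering $d$ accordingly. We obtain homogeneous polynomials $g_b(t,\mu)$, not all zero at $t=0$, such that
\[
\sum_bg_b(1,c_1,\dots,c_k)\,b=0
\]
on the simple $\g$-module of highest weight $\nu$, for all $\nu_1>\dots>\nu_k\ge0$.

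Conjugate this identity by an element of $G$, and take the diagonal matrix coefficient at the highest weight vector. The result is a polynomial in $\nu_1,\dots,\nu_k$ of degree at most $d$. It vanishes on a Zariski dense set, so it is zero. Its component of degree $d$ shows that
\[
\sum_bg_b(0,\mu)\,\bar b(X)=0
\]
for every $\mu\in\C^k$ and every $X$ conjugate to $D_\mu=\operatorname{diag}(\mu_11_{n_1},\dots,\mu_k1_{n_k})$.

Choose $\mu$ with pairwise distinct entries such that some $g_b(0,\mu)\ne0$. The orbit of $D_\mu$ contains $D_\mu+\mathfrak u$, where $\mathfrak u$ is the space of strictly block upper triangular matrices. Hence the component of top degree in $X$ of the last sum vanishes on all conjugates of $\mathfrak u$, that is, on $\overline O_\la$. This contradicts the linear independence of the $\bar b$. So the $b$ form a basis of $\A_\n$.

(b) The specialized algebra is commutative and filtered by degree. By (a) and Theorem \ref{nil}, its associated graded algebra is the domain $K[\overline O_\la]$. So the specialized algebra is a domain. Its points are the matrices $X$ such that $d_m(z)$ divides all $m\times m$ minors of $z-X$, for all $m$. At $q=1$, $t=0$, the polynomial $d_m$ is the greatest common divisor of these minors for a matrix in $O(\n,\mu)$. By the dominance criterion for orbit closures, these points form $\overline{O(\n,\mu)}$.
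\end{proof}

Freeness is preserved by any specialization of $q$, $t$ and $\mu$. In particular, putting $q=e^h$ gives the following.

\begin{corollary}
The closure of every coadjoint orbit of $GL(n,\C)$ has a $\mathcal U_h(\g)$-equivariant quantization, flat over $\C[[t,h]]$, defined by the relations of Theorem \ref{main}. It quantizes the restrictions of the reflection equation and Kirillov--Kostant--Souriau brackets.
\end{corollary}

\begin{remark}
For pairwise distinct $\mu_j\in\C$, this is the algebra of \cite[Theorem 5.1]{DM}. Indeed, the proof of (a) shows that a homogeneous element of $\A_\n$ acting by zero on all $V_\nu$ is zero. The operator $X_1$ on $V\ot V_\nu$ is diagonalizable over $\Q(q)$, with eigenvalues $\mu_j$. So (\ref{minpol}) holds in $\A_\n$.

Over $\C[[t,h]]$ the invariants of our algebra are scalars. Hence the quantum traces of the powers of $L$ take the values of one of the characters listed in \cite[Theorem 4.7]{DM}. Its classical limit identifies it as the character labeled by $\n$. Thus the algebra of \cite{DM} maps onto ours. Both are flat with the same classical limit, so the map is an isomorphism.
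\end{remark}

\begin{thebibliography}{99}
\bibitem{ATW} F. Ambrosio, L. Topley, M. Westaway, Quantization of nilpotent coadjoint $GL_N$-orbit closures in positive characteristics, arXiv:2604.21597.
\bibitem{AST} M. Artin, W. Schelter, J. Tate, Quantum deformations of $GL_n$, Comm. Pure Appl. Math. 44 (1991).
\bibitem{BK} W. Borho, H. Kraft, \"Uber Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen, Comment. Math. Helv. 54 (1979).
\bibitem{Br} J. Brundan, The $q$-Schur category and polynomial tilting modules for quantum $GL_n$, arXiv:2407.07228.
\bibitem{DD} R. Dipper, S. Donkin, Quantum $GL_n$, Proc. London Math. Soc. 63 (1991).
\bibitem{Dom} M. Domokos, A quantum homogeneous space of nilpotent matrices, arXiv:math/0411336.
\bibitem{DM0} J. Donin, A. Mudrov, $\mathcal U_q(sl(n))$-invariant quantization of symmetric coadjoint orbits via reflection equation algebra, arXiv:math/0108112.
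\bibitem{DM} J. Donin, A. Mudrov, Explicit equivariant quantization on coadjoint orbits of $GL(n,\C)$, arXiv:math/0206049.
\bibitem{Do90} S. Donkin, The normality of closures of conjugacy classes of matrices, Invent. Math. 101 (1990).
\bibitem{Do96} S. Donkin, Standard homological properties for quantum $GL_n$, J. Algebra 181 (1996).
\bibitem{Do98} S. Donkin, The $q$-Schur Algebra, Cambridge Univ. Press, 1998.
\bibitem{Do22} S. Donkin, On the conjugation action for quantum general linear groups, arXiv:2209.01897.
\bibitem{GJS} I. Ganev, D. Jordan, P. Safronov, The quantum Frobenius for character varieties and multiplicative quiver varieties, arXiv:1901.11450.
\bibitem{GP} A. Garsia, C. Procesi, On certain graded $S_n$-modules and the $q$-Kostka polynomials, Adv. Math. 94 (1992).
\bibitem{KP} H. Kraft, C. Procesi, Closures of conjugacy classes of matrices are normal, Invent. Math. 53 (1979).
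\bibitem{Maj} S. Majid, Foundations of Quantum Group Theory, Cambridge Univ. Press, 1995.
\bibitem{Mu} A. Mudrov, Quantum conjugacy classes of simple matrix groups, arXiv:math/0412538.
\bibitem{MWY} D. Muthiah, A. Weekes, O. Yacobi, On a conjecture of Pappas and Rapoport about the standard local model for $GL_d$, arXiv:1912.06822.
\bibitem{Osh} T. Oshima, A quantization of conjugacy classes of matrices, Adv. Math. 196 (2005).
\bibitem{PS} C. Peskine, L. Szpiro, Dimension projective finie et cohomologie locale, Publ. Math. IH\'ES 42 (1973).
\bibitem{Sw} R. Swan, Projective modules over Laurent polynomial rings, Trans. Amer. Math. Soc. 237 (1978).
\bibitem{Tan} T. Tanisaki, Defining ideals of the closures of the conjugacy classes and representations of the Weyl groups, T\^ohoku Math. J. 34 (1982).
\bibitem{Wey} J. Weyman, The equations of conjugacy classes of nilpotent matrices, Invent. Math. 98 (1989).
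\end{thebibliography}
\end{document}
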